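\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title[Symplectic symmetries and Kodaira dimension]
{Symplectic symmetries and the Kodaira dimension of $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The behavior of the symplectic Kodaira dimension of a $4$-manifold under
finite quotients and pseudoholomorphic maps is studied. The method is to
represent the canonical class, through Seiberg-Witten-Taubes theory, by
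pseudoholomorphic curves which contain the ramification locus. The main
result is a proof of W.~Chen's conjecture that the resolved quotient of a
symplectic $4$-manifold $M$ by a finite group has Kodaira dimension at most
that of $M$, together with a sharp Riemann-Hurwitz inequality for $c_1^2$.
The same monotonicity is established for all pseudoholomorphic maps of
nonzero degree, which answers a question of W.~Zhang. Examples of symplectic
symmetries of K\"{a}hler surfaces which preserve no complex structure are
also given, answering a further question of Chen.
\end{abstract}

\maketitle

\section{Introduction}

A classical way to understand a finite group of automorphisms of a complex
surface is to resolve the singularities of the quotient and locate the result
in the Enriques-Kodaira classification (cf. e.g. \cite{X}). The first thing
one learns is that the Kodaira dimension cannot go up, because pluricanonical
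forms can be pulled back. For the same reason it cannot go up under any
surjective holomorphic map of surfaces.

Symplectic $4$-manifolds also have a Kodaira dimension (cf. \cite{L2}), but
it is defined numerically. Let $M$ be a symplectic $4$-manifold (always
closed and connected in this paper), and let $(M_0,\omega_0)$ be a minimal
model of $M$ with canonical class $K_0$. One sets $\kappa(M)=-\infty$ if
$K_0\cdot\omega_0<0$ or $K_0^2<0$. By \cite{Liu}, this happens exactly when
$M$ is rational or ruled. Otherwise $\kappa(M)$ equals $0$ if $K_0$ is
torsion, $1$ if $K_0$ is not torsion and $K_0^2=0$, and $2$ if $K_0^2>0$.
We shall also use the {\it canonical volume}
$$
\vol(M)= K_0^2 \ \mbox{ if } \kappa(M)\geq 0, \qquad
\vol(M)=0 \ \mbox{ if } \kappa(M)=-\infty .
$$
Both invariants depend only on the oriented smooth manifold, and neither
changes under blowing up (cf. \cite{L1, L2}). There are no pluricanonical
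forms in these definitions, and a map between two manifolds need not induce
a map between their minimal models. This leaves two basic problems.

First, let a finite group $G$ act on $M$ effectively and symplectically.
Chen \cite{C1} showed that the minimal resolution $M_G$ of the orbit space
$M/G$ is a symplectic $4$-manifold, and has since used it to study a number
of classes of actions (cf. \cite{C2, C3}). He conjectured
(\cite{C1}, Conjecture 1.7) that $\kappa(M_G)\leq\kappa(M)$. Second, Zhang
\cite{Z1} asked whether $\kappa(N)\leq\kappa(M)$ whenever there is a map
$M\rightarrow N$ of nonzero degree which is pseudoholomorphic for tamed
almost complex structures. In this paper we settle both problems.

Our approach is related to the work of Chen and Kwasik \cite{CK} on fixed-point
sets. When $b_2^{+}(M/G)\geq 2$, they represent the canonical class by a
$G$-invariant union of $J$-holomorphic curves, where $J$ is $G$-invariant and
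so in general not generic. This union has to contain every fixed surface, and
they analyze it by positivity of intersections and the adjunction formula.
We obtain such an invariant canonical curve by applying Taubes' theorem on
$M_G$ and lifting the result. It then comes divided into two parts, one from
the minimal model of $M_G$ and one which contains the ramification. The main
step (Lemma 2.2) shows that whatever is removed in passing to the minimal
model upstairs is removed from the second part only.

This step makes no use of the group, and our first result is the following.

\vspace{3mm}

\noindent{\bf Theorem A:}\hspace{2mm}
{\em Let $M$, $N$ be symplectic $4$-manifolds with almost complex structures
tamed by their symplectic forms, and let $f:M\rightarrow N$ be a
pseudoholomorphic map of nonzero degree. Then
$$
\kappa(M)\geq\kappa(N) \quad\mbox{ and }\quad
\vol(M)\geq \deg f\cdot\vol(N).
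$$}

The conclusion is false for smooth maps, since the Barlow surface, which is
of general type, is homotopy equivalent to a rational surface (cf.
\cite{BHPV}). The second inequality is an equality for unramified coverings
of surfaces of general type.

A map of nonzero degree is injective on rational cohomology, and the rational
manifolds are those with $\kappa=-\infty$ and $b_1=0$. Thus Theorem A contains
symplectic versions of two classical facts, the first being the
L\"{u}roth-Castelnuovo theorem.

\vspace{3mm}

\noindent{\bf Corollary A:}\hspace{2mm}
{\em Let $f:M\rightarrow N$ be as in Theorem A. If $M$ is rational, so is
$N$. If $\kappa(N)=2$, then $\deg f\leq\vol(M)$, and $\deg f=1$ when $M=N$.}

\vspace{3mm}

\noindent{\bf Remarks:}\hspace{2mm}
Outside the holomorphic category, the inequality of Kodaira dimensions was
known for unramified coverings (cf. \cite{LZ}) and for maps of degree one,
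which Zhang \cite{Z3} showed to be blow-downs. Zhang also proved in
\cite{Z3} that the critical set of $f$ is a union of pseudoholomorphic
curves, and our proof of Theorem A relies on this result.

\vspace{2mm}

Our main result concerns group actions. By a {\it fixed surface} we mean a
$2$-dimensional component $\Sigma$ of the fixed-point set of some nontrivial
element of $G$. We write $m_\Sigma$ for the order of the subgroup which fixes
$\Sigma$ pointwise, and $K_M$ for the canonical class of $M$.

\vspace{3mm}

\noindent{\bf Theorem B:}\hspace{2mm}
{\em Let a finite group $G$ act effectively and symplectically on a
symplectic $4$-manifold $M$. Then
\begin{itemize}
\item [{(1)}] $\kappa(M_G)\leq\kappa(M)$ and $|G|\cdot\vol(M_G)\leq\vol(M)$.
\item [{(2)}] If $M$ is minimal and $M_G$ is neither rational nor ruled, then
$$
K_M^2\;\geq\; |G|\cdot\vol(M_G)+\sum_\Sigma (m_\Sigma-1)\,K_M\cdot\Sigma,
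$$
where $\Sigma$ runs over the fixed surfaces, and every term on the right is
nonnegative.
\end{itemize}}

\vspace{2mm}

This has consequences for the order of the group and for its fixed-point set.

\vspace{3mm}

\noindent{\bf Corollary B:}\hspace{2mm}
{\em In Theorem B, let $M$ be minimal.
\begin{itemize}
\item [{(a)}] If $\kappa(M_G)=2$, then $|G|\leq K_M^2$.
\item [{(b)}] If $K_M^2=|G|\cdot\vol(M_G)$, and in particular if $K_M^2=0$,
then either $M_G$ is rational or ruled, or every fixed surface is a torus of
self-intersection $0$ or a sphere of self-intersection $-2$.
\end{itemize}}

\vspace{2mm}

\noindent{\bf Remarks:}\hspace{2mm}
(1) Chen proved his conjecture when $M$ is rational and when $\kappa(M)=0$
(\cite{C1}, Theorem 1.9). For minimal $M$ with $\kappa(M)=1$ he proved it
when $G$ has prime order, $b_2^{+}(M/G)>1$ and $c_1^2(M_G)=0$ (\cite{C1},
Theorem 1.10), and for some $\Z_3$-actions on homotopy $K3$ surfaces.
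Theorem B needs no assumption on $G$, on $b_2^{+}$ or on the fixed-point set.
When $\kappa(M)=2$ the conjecture says nothing, and the inequality of volumes
takes its place.

(2) For holomorphic actions, Corollary B(a) is the first case in Xiao's
analysis \cite{X}. It is sharp, as the free $\Z_5$-action on the Fermat
quintic shows. The list of fixed surfaces in Corollary B(b) was found in
\cite{CK}, Theorem 3.2, when $K_M^2=0$, $b_2^{+}\geq 2$, and $G$ has prime
order and acts trivially on $H^2(M;\Q)$.

(3) One may wonder whether Theorem B reduces to the classical statement when
$M$ is diffeomorphic to a K\"{a}hler surface. Indeed, Chen asked (\cite{C1},
Question 1.4) whether a finite group can act on a K\"{a}hler surface so as to
preserve a symplectic structure but no complex structure. Examples 3.4 and
3.5 show that it can. The first of them proves the following.

\vspace{2mm}

{\it The double cover of $\P^2$ branched along a smooth curve of degree $10$
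admits an involution which preserves a symplectic structure but no complex
structure.}

\vspace{2mm}

There are two further sections. Section 2 proves Theorem A, and contains the
part of the argument which does not involve a group. Section 3 proves
Theorem B and Corollary B and ends with the two examples. One technical lemma
is proved in an appendix.

\section{The Proof of Theorem A}

The proof has two parts. In part 1 we describe the canonical class of the
minimal model in terms of $J$-holomorphic curves, for an arbitrary tamed $J$.
In part 2 we combine this description with the ramification formula.

\vspace{2mm}

\noindent{\bf Part 1:}\hspace{2mm}
Let $(M,\omega)$ be a symplectic $4$-manifold with canonical class $K$, and
let $J$ be tamed by $\omega$. We identify $H_2(M;\R)$ with $H^2(M;\R)$. A
{\it $J$-curve} is the image of a somewhere injective $J$-holomorphic map
from a closed connected Riemann surface. A {\it cycle} is a finite formal sum
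of $J$-curves with real coefficients. It is {\it effective} if all the
coefficients are nonnegative; the zero cycle is allowed. A class in
$H^2(M;\R)$ is {\it effective} if it is the class of an effective cycle, and
{\it nef} if its product with every $J$-curve is nonnegative.

Call a class {\it exceptional} if it is represented by an embedded symplectic
sphere of square $-1$, and call it a {\it ruling class} if it is represented
by one of square $0$ or $1$. We shall use the following standard facts.

\begin{itemize}
\item [{(F1)}] Distinct $J$-curves satisfy $C\cdot C'\geq 0$. They are
disjoint if $C\cdot C'=0$, and meet transversely in one point if
$C\cdot C'=1$. Moreover $C^2+K\cdot C\geq -2$, with equality only if $C$ is
an embedded sphere (cf. \cite{MW}).
\item [{(F2)}] An exceptional or ruling class $A$ satisfies $K\cdot A<0$ and
is effective for every tamed $J$. For generic $J$ it is the class of an
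embedded $J$-curve, so two distinct classes of these kinds have nonnegative
product. Every rational or ruled $M$ has a ruling class (cf.
\cite{M1, Liu}).
\item [{(F3)}] A class $E$ with $K\cdot E=-1$ which is represented by a
smoothly embedded sphere of square $-1$ is exceptional (cf. \cite{T2, LL1}).
\item [{(F4)}] If $\kappa(M)\geq 0$, the exceptional classes
$E_1,\cdots,E_n$ are pairwise orthogonal, and blowing them down gives the
minimal model (cf. \cite{M2, L1}).
\end{itemize}

When $\kappa(M)\geq 0$ we set
$$
P_M= K-\sum_{i=1}^n E_i\in H^2(M;\R).
$$
This is the canonical class of the minimal model. Thus $\vol(M)=P_M^2$, and
$\kappa(M)\geq 1$ if and only if $P_M\neq 0$.

Seiberg-Witten-Taubes theory supplies the curves. The next lemma is known, and
we recall how it follows from the published theorems.

\begin{lemma}
If $\kappa(M)\geq 0$, then $K$ is effective for every tamed $J$.
\end{lemma}

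\begin{proof}
For $A\in H^2(M;\Z)$, let $SW(A)$ be the Seiberg-Witten invariant of the
canonical $Spin^\C$ structure twisted by $A$, taken in Taubes' chamber when
$b_2^{+}=1$. Then $SW(0)=\pm 1$, and $SW(K)=\pm 1$ if $b_2^{+}>1$ (cf.
\cite{T1}). Since $SW(A)$ equals the Gromov invariant of $A$ (cf. \cite{T2},
and \cite{LL3} for $b_2^{+}=1$), Gromov compactness shows that a class with
$SW(A)\neq 0$ is effective for every tamed $J$. This settles the case
$b_2^{+}>1$.

Let $b_2^{+}=1$. By (F2) it suffices to show that $P_M$ is effective, and we
may assume $P_M\neq 0$. By the blow-up formula, it is enough to prove that
$SW(K)\neq 0$ or $SW(2K)\neq 0$ when $M$ is minimal and $\kappa(M)\geq 1$.
In this case $K\cdot\omega>0$, so $SW(-K)=0$. Also $b_1$ is even and
$0\leq K^2=9-4b_1-b_2^{-}$, so $b_1$ is $0$ or $2$. For $A^2-K\cdot A\geq 0$,
the wall crossing formula \cite{LL2} reads
$$
SW(A)\pm SW(K-A)=\pm w(A),
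$$
where $w(A)=1$ if $b_1=0$, and $w(A)=\frac{1}{2}(2A-K)\cdot(y_1\cup y_2)$ if
$b_1=2$ and $y_1,y_2$ is a basis of $H^1(M;\Z)$. If $w(0)=0$, then
$SW(K)=\pm 1$. If $w(0)\neq 0$, then $w(2K)\neq 0$, and hence $SW(2K)\neq 0$.
\end{proof}

The following lemma is the heart of the paper. It says that $P_M$ is the
largest nef class below $K$, so that $K=P_M+\sum_i E_i$ behaves like a
Zariski decomposition (cf. \cite{Za}). That $K$ is nef on a minimal manifold
is the first step in the proof of \cite{CK}, Lemma 3.3; see also the cone
theorem in \cite{Z2}. As $J$ need not descend to a blow-down, we carry out
the contractions in homology and keep $J$ fixed.

\begin{lemma}
Suppose $K=Q+[Z]$, where $Q$ is a nef class and $Z$ is an effective cycle.
Then $\kappa(M)\geq 0$ and $P_M$ is nef. Moreover, there is an effective
cycle $F$ with $[F]=K-P_M$ such that
\begin{itemize}
\item [{(1)}] every component of $F$ is an embedded sphere whose class lies
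in the span of the exceptional classes, and
\item [{(2)}] the cycle $Z-F$, whose class is $P_M-Q$, is effective.
\end{itemize}
\end{lemma}

\begin{proof}
{\it Step 1.} We construct distinct $J$-curves $C_1,\cdots,C_k$, all embedded
spheres, and effective cycles $F_1,\cdots,F_k$, such that
\begin{equation}
\begin{split}
& F_i\cdot F_j=-\delta_{ij}, \qquad K\cdot F_j=-1,\\
& F_j=C_j+\sum_{i<j}m_{ij}F_i, \ \mbox{ where }
m_{ij}=F_i\cdot C_j\in\{0,1\},
\end{split}
\end{equation}
and such that $K_k= K-\sum_{i\leq k}[F_i]$ is nef.

Start with $k=0$. Suppose that (2.1) holds for some $k$, and that
$K_k\cdot C<0$ for some $J$-curve $C$. The classes of $C_1,\cdots,C_k$ span
the same space as those of $F_1,\cdots,F_k$, and $K_k$ is orthogonal to this
space. Hence $C$ is none of the $C_i$, and $m_i= F_i\cdot C$ is a
nonnegative integer by (F1). Set
$$
F_{k+1}=C+\sum_{i\leq k}m_iF_i .
$$
This effective cycle is orthogonal to $F_1,\cdots,F_k$, hence to
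$C_1,\cdots,C_k$. Therefore
$$
K\cdot F_{k+1}=K_k\cdot C\leq -1, \qquad
F_{k+1}^2=C\cdot F_{k+1}=C^2+\sum_i m_i^2 .
$$
As $Q$ is nef, $Z\cdot F_{k+1}\leq K\cdot F_{k+1}<0$. But every $J$-curve
other than $C$ has nonnegative product with $F_{k+1}$: the product is zero
for the $C_i$, and (F1) applies to the rest. It follows that
$F_{k+1}^2=C\cdot F_{k+1}\leq -1$. Consequently
$$
-2\;\geq\; F_{k+1}^2+K\cdot F_{k+1}
=(C^2+K\cdot C)+\sum_i m_i(m_i-1)\;\geq\; -2 .
$$
So $F_{k+1}^2=K\cdot F_{k+1}=-1$, each $m_i$ is $0$ or $1$, and $C$ is an
embedded sphere. With $C_{k+1}=C$, this is (2.1) for $k+1$. Since
$k\leq b_2(M)$, the process stops, and then $K_k$ is nef.

{\it Step 2.} We show that each $[F_j]$ is exceptional. For $0\leq i<j$, set
$C_j^{(i)}=C_j+\sum_{h\leq i}m_{hj}F_h$. This is orthogonal to
$F_1,\cdots,F_i$, and $C_j^{(j-1)}=F_j$. For $i<j<l$ we have
\begin{equation}
C_j^{(i)}\cdot C_l^{(i)}=C_j\cdot C_l+\sum_{h\leq i}m_{hj}m_{hl}
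\;\leq\; F_j\cdot C_l\;\leq\; 1 .
\end{equation}
We claim that there are smooth blow-downs
$M=M^{(0)}\rightarrow M^{(1)}\rightarrow\cdots\rightarrow M^{(k)}$ such that
$M^{(i)}$ contains embedded oriented spheres $S_j$, $j>i$, whose classes pull
back to $[C_j^{(i)}]$, and any two of which are either disjoint or meet in a
single positive transverse point.

For $i=0$ take $S_j=C_j$ and use (2.2) and (F1). Suppose the claim holds for
$i$. Then $S_{i+1}$ has square $-1$, and for $j>i+1$ it meets $S_j$ exactly
when $m_{i+1,j}=1$. If it meets both $S_j$ and $S_l$, then (2.2) for $i+1$
gives $S_j\cdot S_l+1\leq 1$, so $S_j$ and $S_l$ are disjoint. The spheres
which meet $S_{i+1}$ therefore do so at distinct points, and we can identify
a neighborhood of $S_{i+1}$ with a blown-up ball in $\C^2$ in such a way that
they are fibers. After blowing down, they are distinct complex lines near the
origin. This proves the claim for $i+1$.

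The map $M\rightarrow M^{(j-1)}$ is a diffeomorphism over the complement of a
finite set. Pushing $S_j\subset M^{(j-1)}$ off this set and lifting it, we
obtain a smoothly embedded sphere in the class $[F_j]$. By (F3), this class
is exceptional.

{\it Step 3.} Let $A$ be a ruling class, or an exceptional class different
from all the $[F_j]$. By (F2), $A$ is effective and $A\cdot F_j\geq 0$, so
$$
K\cdot A=K_k\cdot A+\sum_j F_j\cdot A\geq 0 .
$$
This contradicts $K\cdot A<0$. Hence $M$ is neither rational nor ruled, the
$[F_j]$ are all of its exceptional classes, and $P_M=K_k$ is nef. The cycle
$F=\sum_j F_j$ satisfies (1).

{\it Step 4.} Write $Z-F=Z^{+}-Z^{-}$, where $Z^{\pm}$ are effective and have
no common component. Then $Z^{-}$ is a combination of the $C_i$, so
$P_M\cdot Z^{-}=0$, and
$$
(Z^{-})^2=Z^{+}\cdot Z^{-}-(P_M-Q)\cdot Z^{-}
=Z^{+}\cdot Z^{-}+Q\cdot Z^{-}\geq 0 .
$$
By (2.1), the classes of the $C_i$ form a basis of a negative definite
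subspace. Hence $Z^{-}=0$, which is (2).
\end{proof}

\noindent{\bf Part 2:}\hspace{2mm}
Let $f:(M,J)\rightarrow (N,J')$ be as in Theorem A. Since $df$ is complex
linear, $\deg f>0$. The map $f$ is surjective, and is a local diffeomorphism
somewhere. Under these conditions we have the following result.

\begin{theorem}{\em (Zhang \cite{Z3})}
The critical set of $f$ is a finite union of $J$-curves {\em(}possibly
empty{\em)}. So is $f^{-1}(C)$ for every embedded $J'$-curve $C\subset N$.
\end{theorem}

We need the homological form of this statement.

\begin{lemma}
{\em (1)} The class $K_M-f^\ast K_N$ is represented by an effective cycle
$R$, whose coefficients are the orders of vanishing of $\det_\C df$.

{\em (2)} If $C$ is an embedded $J'$-curve, then $f^\ast[C]$ is effective.

{\em (3)} If $A\in H^2(N;\R)$ is nef, then so is $f^\ast A$.
\end{lemma}

\begin{proof}
Suppose the zero set of a section $s$ of a complex line bundle $L$ over $M$
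is a finite union of $J$-curves $D_i$. The relative Euler class lies in
$H^2(M,M\setminus\cup_i D_i)\cong H_2(\cup_i D_i)$. Hence
$c_1(L)=\sum_i n_i[D_i]$, where $n_i$ is the winding number of $s$ on a small
disc transverse to $D_i$ at a general point. We may take this disc to be
$J$-holomorphic.

For (1), let $s=\det_\C df$, a section of the bundle
$\text{Hom}(f^\ast\Lambda^{2,0}_N,\Lambda^{2,0}_M)$. Pulling back by $f$
preserves the type of a form and commutes with $d$. So it commutes with
$\bar\partial:\Omega^{2,0}\rightarrow\Omega^{2,1}$, which means that
$\bar\partial s=0$ for the induced operator. On a $J$-holomorphic disc, $s$
is thus a holomorphic section, and $n_i>0$.

For (2), let $s$ be the pull-back of a section which vanishes transversely
and positively along $C$ and nowhere else. Then $n_i$ is the local
intersection number of $C$ with the image of the disc under $f$. It is
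positive because both are $J'$-holomorphic.

For (3), note that $f$ takes a $J$-curve $D$ either to a point or onto a
$J'$-curve with positive degree, so that $f^\ast A\cdot D=A\cdot f_\ast D\geq 0$.
\end{proof}

We can now prove Theorem A. There is nothing to show if $\kappa(N)=-\infty$,
so let $\kappa(N)\geq 0$. By Lemma 2.1, we may apply Lemma 2.2 to $N$ with
$Q=0$. Thus $P_N$ is nef, and $K_N=P_N+[F_N]$ for an effective cycle $F_N$
whose components are embedded. By Lemma 2.4, the class $Q= f^\ast P_N$ is nef,
$f^\ast[F_N]$ is represented by an effective cycle $f^\ast F_N$, and
\begin{equation}
K_M=Q+[Z], \qquad Z= R+f^\ast F_N .
\end{equation}
Next apply Lemma 2.2 to this decomposition on $M$. We find that
$\kappa(M)\geq 0$, that $P_M$ is nef, and that $P_M=Q+[Z']$, where $Z'=Z-F$
is effective. Therefore
\begin{equation}
\vol(M)=P_M^2=\deg f\cdot\vol(N)+Q\cdot Z'+P_M\cdot Z',
\end{equation}
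and the last two terms are nonnegative. This proves the inequality of
volumes, and shows that $\kappa(N)=2$ implies $\kappa(M)=2$.

Finally let $\kappa(N)=1$, so that $P_N\cdot[\omega_N]>0$. The class
$f^\ast[\omega_N]$ is nef by Lemma 2.4(3), hence
$$
P_M\cdot f^\ast[\omega_N]\;\geq\; Q\cdot f^\ast[\omega_N]
=\deg f\cdot (P_N\cdot[\omega_N])>0 .
$$
So $P_M\neq 0$ and $\kappa(M)\geq 1$. This completes the proof of Theorem A.

\section{Quotients of symplectic $4$-manifolds by finite groups}

In this section a finite group $G$ acts effectively on $(M,\omega)$ by
symplectomorphisms. The proof of Theorem B has two stages. We first realize
the quotient map, after blowing up, as a pseudoholomorphic map onto $M_G$.
Then we locate the fixed surfaces in the cycle $Z'$ of (2.4).

Let $S\subset M$ be the set of points with nontrivial stabilizer, and let
$S_0\subset S$ be the finite set of points whose stabilizer fixes no nonzero
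tangent vector. By the equivariant Darboux theorem, the stabilizer of a point
acts near it as a subgroup of $U(2)$. So $S$ is the union of $S_0$ and the
fixed surfaces. The latter are embedded and symplectic, and two of them can
meet only in $S_0$.

An arbitrary invariant almost complex structure need not descend smoothly
along a fixed surface, so we begin by choosing a special one (compare
\cite{C1}, \S 2).

\begin{lemma}
There is a $G$-invariant $\omega$-compatible almost complex structure $J$
which is integrable on a $G$-invariant neighborhood $U$ of $S$.
\end{lemma}

\begin{proof}
Choose equivariant Darboux charts about the points of $S_0$, permuted by $G$,
and an invariant compatible $J_0$ which is standard in these charts. We use
the metric $\omega(\cdot,J_0\cdot)$.

A fixed surface $\Sigma$ is $J_0$-holomorphic. Its normal bundle
$p:\nu\rightarrow\Sigma$ is a Hermitian line bundle with a unitary
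connection, hence a holomorphic line bundle. The form
$$
\omega_\nu=p^\ast(\omega|_\Sigma)+\tfrac{i}{2}\partial\bar\partial|v|^2
$$
is K\"{a}hler near the zero section. The exponential map
$\exp:\nu\rightarrow M$ is equivariant under the subgroup preserving
$\Sigma$, and $\exp^\ast\omega=\omega_\nu$ at the points of the zero section.
Near $S_0\cap\Sigma$ the metric is flat and $\Sigma$ is a complex line, so
there $\exp$ is holomorphic and $\exp^\ast\omega=\omega_\nu$ identically.

Now apply Moser's argument, with the primitive of $\exp^\ast\omega-\omega_\nu$
given by radial integration in the fibers. This primitive is invariant, and
vanishes along the zero section and over a neighborhood of $S_0\cap\Sigma$.
We obtain an equivariant symplectic embedding of a neighborhood of the zero
section which equals $\exp$ near $S_0\cap\Sigma$. It carries the complex
structure of $\nu$ to a tube about $\Sigma$.

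Do this for one surface in each $G$-orbit, and translate by $G$. Take small
balls about $S_0$, and then make the tubes so thin that distinct tubes meet
only inside the balls. There all the complex structures are the standard one.
So they fit together to an invariant compatible complex structure near $S$.
After shrinking its domain, it extends to an invariant compatible almost
complex structure on $M$.
\end{proof}

Fix such a $J$. Then $U/G$ is a normal complex surface whose singular points
lie in $S_0/G$, while $(M\setminus S)/G$ is an almost complex manifold. Let
$\pi:Y\rightarrow M/G$ be the minimal resolution of the singular points. It
is a closed $4$-manifold with an almost complex structure $J_Y$. Near a point
of a fixed surface $\Sigma$ outside $S_0$, the quotient map has the form
\begin{equation}
(z,w)\mapsto (z,w^{m_\Sigma}).
\end{equation}
These charts, followed by the minimal resolution of the remaining singular
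points, are what defines $M_G$ as an oriented smooth manifold (cf. \cite{C1},
Remark 1.6(1) and \S 2). Thus $Y=M_G$, and we may compute $\kappa(M_G)$ and
$\vol(M_G)$ with any symplectic form on $Y$ which induces this orientation.
We shall use the following one.

\begin{lemma}
The structure $J_Y$ is compatible with a symplectic form on $Y$.
\end{lemma}

The proof is a smoothing of K\"{a}hler potentials, and is given in the
appendix.

\vspace{3mm}

\noindent{\bf Proof of Theorem B}

\vspace{3mm}

The quotient map lifts to a pseudoholomorphic map
$M\setminus S_0\rightarrow Y$. Near $S_0$ this is a meromorphic map of
complex surfaces, and its indeterminacy is removed by finitely many blow-ups
of points. We obtain pseudoholomorphic maps
$$
M\stackrel{b}{\longleftarrow}\hat{M}\stackrel{f}{\longrightarrow}Y,
\qquad \deg f=|G|,
$$
where $b$ is a composition of blow-ups over $S_0$. These take place where $M$
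is K\"{a}hler, so the almost complex structure of $\hat{M}$ is compatible
with a symplectic form. Since $\kappa(\hat{M})=\kappa(M)$ and
$\vol(\hat{M})=\vol(M)$, part (1) follows from Lemma 3.2 and Theorem A.

For part (2), let $M$ be minimal and $\kappa(Y)\geq 0$. Then
$\kappa(M)\geq 0$ by part (1). By the uniqueness of the minimal model (cf.
\cite{L1}), the exceptional classes of $\hat{M}$ are those of the blow-ups.
They lie in the kernel of $b_\ast$, and $P_{\hat{M}}=b^\ast K_M$.

Consider the cycles $Z=R+f^\ast F_Y$, $F$ and $Z'=Z-F$ from the proof of
Theorem A, for the map $f:\hat{M}\rightarrow Y$. Let $\hat\Sigma$ be the
proper transform of a fixed surface $\Sigma$. By (3.1), its coefficient in
$R$ is $m_\Sigma-1$. It is not a component of $F$, by Lemma 2.2(1) and
because $b_\ast[\hat\Sigma]=[\Sigma]\neq 0$. Hence the cycle
\begin{equation}
Z'-\sum_\Sigma (m_\Sigma-1)\hat\Sigma
\end{equation}
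is effective. As $b^\ast K_M$ is nef, we have
$K_M\cdot\Sigma=b^\ast K_M\cdot\hat\Sigma\geq 0$ and
$$
P_{\hat{M}}\cdot Z'\geq\sum_\Sigma(m_\Sigma-1)\,K_M\cdot\Sigma .
$$
Substituting this into (2.4) proves part (2).

\hfill $\Box$

\vspace{3mm}

\noindent{\bf Proof of Corollary B}

\vspace{3mm}

Part (a) follows from Theorem B, since $\vol(M_G)\geq 1$. For part (b), assume
$\kappa(M_G)\geq 0$. Theorem B(2) shows that $K_M^2=0$ implies
$K_M^2=|G|\cdot\vol(M_G)$, and that the latter equality implies
$K_M\cdot\Sigma=0$ for every fixed surface $\Sigma$. With the notation above,
$Q=f^\ast P_Y$ is nef and the total transform $b^\ast\Sigma$ is effective, so
$$
b_\ast Z'\cdot\Sigma=(b^\ast K_M-Q)\cdot b^\ast\Sigma
\leq K_M\cdot\Sigma=0 .
$$
By (3.2), the effective cycle $b_\ast Z'$ contains $\Sigma$ with a positive
coefficient. Thus $\Sigma^2\leq 0$ by (F1). The adjunction formula now reads
$2\cdot\text{genus}(\Sigma)-2=\Sigma^2\leq 0$, which leaves only the two
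cases stated.

\hfill $\Box$

\begin{remark}
(1) The map $f:\hat{M}\rightarrow Y$ is a holomorphic map of complex surfaces
near its critical set, so for this map Theorem 2.3 is elementary. Theorem B
and Corollary B are therefore independent of \cite{Z3}.

(2) If $\kappa(M_G)\geq 0$ and $C$ is an effective cycle representing $K_Y$,
then $b_\ast(R+f^\ast C)$ is a $G$-invariant effective cycle which represents
$K_M$ and contains every fixed surface. This is the counterpart of the
invariant canonical curve in \cite{CK}, Lemma 3.1. The hypothesis
$b_2^{+}(M/G)\geq 2$ made there implies $\kappa(M_G)\geq 0$.
\end{remark}

We end with two symplectic actions on K\"{a}hler surfaces which preserve no
complex structure. The first is built on a symplectic line arrangement which
violates the theorem of Pappus. Such arrangements appear in the work of
Ruberman and Starkston \cite{RS}.

\begin{example}
Take general points $A_1,A_2,A_3$ on a line $a\subset\P^2$ and $A_1',A_2',A_3'$
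on a second line $a'$. For $\{i,j,k\}=\{1,2,3\}$ let
$T_k=A_iA_j'\cap A_jA_i'$. By the theorem of Pappus, $T_1,T_2,T_3$ lie on a
line $c$. The lines $a$, $a'$, $c$, the six lines $A_iA_j'$ with $i\neq j$,
and one further general line form an arrangement of ten lines with only
double and triple points.

In affine coordinates centered at $T_3$, the three lines through this point
are $z=0$, $w=0$ and $c=\{z+w=0\}$. Replace $c$ by
$\{z+w=\epsilon\chi(z)\}$, where $\chi$ is a cut-off function with small
support which equals $1$ near $0$. For small $\epsilon>0$ we get an
arrangement $B$ of ten symplectic spheres, holomorphic near its multiple
points, in which $T_3$ has split into three double points.

Blow up all the multiple points of $B$. Over each triple point, blow up also
the three points where the exceptional curve meets the proper transform of
$B$. Call the result $Y$, let $H$ be the pull-back of the class of a line,
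and let $e_\alpha$ be the classes of the blow-ups. The proper transforms
$L_1,\cdots,L_{10}$ of the ten spheres, together with those of the first
exceptional curves over the triple points, are pairwise disjoint. Their union
$\tilde{B}$ is symplectic if the blow-ups are small, and has class
$10H-2\sum_\alpha e_\alpha$. Let $q:M\rightarrow Y$ be the double cover
branched along $\tilde{B}$. The covering involution $\iota$ preserves a
symplectic form (cf. \cite{C1}, Corollary 1.3), with canonical class
$q^\ast(K_Y+\frac{1}{2}\tilde{B})=2q^\ast H$.

We first identify $M$. It is the minimal resolution of the double plane
branched along $B$, whose singularities are of types $A_1$ and $D_4$ (cf.
\cite{BHPV}, III.7). Resolving a rational double point and smoothing it give
diffeomorphic manifolds (cf. \cite{Br}). So $M$ is the double plane branched
along a smoothing of $B$. This smoothing is a smooth symplectic surface of
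degree $10$, and by Siebert and Tian \cite{ST}, such a surface of degree at
most $17$ is isotopic to an algebraic curve. Hence $M$ is diffeomorphic to
the double cover of $\P^2$ branched along a smooth curve of degree $10$. It
is simply connected and spin, with Euler characteristic $76$ and signature
$-48$.

Now suppose $\iota$ preserves a complex structure on $M$. This structure
induces the given orientation, since otherwise $c_1^2=296>228=3c_2$,
contrary to the Miyaoka-Yau inequality. So $c_1^2=8$ and $p_g=6$, and the
surface is of general type. It is minimal because it is spin. Its only
Seiberg-Witten basic classes are then plus and minus its canonical class
(cf. \cite{FM}), while $2q^\ast H$ is a basic class by \cite{T1}. After
conjugating the complex structure if necessary, its canonical class is
$2q^\ast H$.

The quotient by $\iota$ is a smooth projective surface $Y'$ with underlying
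space $Y$, on which $H$ is nef and the components of $\tilde{B}$ are complex
curves. Since $H\cdot L_i=1$, each $L_i$ has its given orientation. The other
components of $\tilde{B}$ are orthogonal to $H$, so the ramification formula
gives $K_{Y'}\cdot H=2-5=-3$. It follows that $H$ is the pull-back of a line
under a birational morphism $Y'\rightarrow\P^2$. Indeed, $K_{Y'}+2H$ is not
nef, so it is negative on an extremal curve. By the Hodge index theorem this
curve is not a fiber of a ruling. Hence either $Y'=\P^2$, or the curve is a
$(-1)$-curve orthogonal to $H$, which we contract before repeating the
argument.

The $L_i$ are mapped to ten distinct lines. The classes of the blow-ups in
$Y'\rightarrow\P^2$ form a basis of $H^\perp$ consisting of vectors of square
$-1$, so up to sign they are the $e_\alpha$. As the $L_i$ are disjoint,
several of the lines pass through a common point if and only if some
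$e_\alpha$ has nonzero product with all the corresponding $L_i$. The ten
lines therefore have exactly the same incidences as $B$. In particular, they
form a configuration in which the line through $T_1$ and $T_2$ misses $T_3$.
This contradicts the theorem of Pappus.
\end{example}

The second example has $c_1^2=0$ and a group of odd order.

\begin{example}
Let $X\rightarrow X_1(5)\cong\P^1$ be the elliptic modular surface of
$\Gamma_1(5)$. It is a rational elliptic surface with four singular fibers
and a section of order $5$ (cf. \cite{Be}). Translation by this section
defines a $\Z_5$-action, which preserves a K\"{a}hler form $\omega_X$. Let
$\Sigma_2$ be a surface of genus $2$, and let $\phi:\Sigma_2\rightarrow\P^1$
be a smooth map which is an orientation-preserving diffeomorphism over a disc
containing the four critical values. Let $p:M\rightarrow\Sigma_2$ be the
pull-back of $X$ under $\phi$, with the induced $\Z_5$-action.

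Add to the pull-back of $\omega_X$ a large multiple of the pull-back of an
area form on $\Sigma_2$. The result is an invariant symplectic form: it is
K\"{a}hler over the disc, and elsewhere $p$ is a submersion with symplectic
fibers. The manifold $M$ is the fiber sum of $X$ and $T^2\times\Sigma_2$.
It is diffeomorphic to a minimal K\"{a}hler elliptic surface of Kodaira
dimension $1$, with Euler characteristic $12$, signature $-8$ and
$H^1(M;\Q)=p^\ast H^1(\Sigma_2;\Q)$ (cf. \cite{GS}, \S 8.3).

Suppose the action preserves a complex structure. As before, the Miyaoka-Yau
inequality excludes the opposite orientation. The Kodaira dimension is a
smooth invariant (cf. \cite{FM}) and $c_1^2=0$, so we have a minimal elliptic
surface of Kodaira dimension $1$. Its elliptic fibration $M\rightarrow\Delta$
is preserved by every automorphism. Since the Euler characteristic is
positive, $H^1(M;\Q)=H^1(\Delta;\Q)$. Thus $\Delta$ has genus $2$, and $\Z_5$
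acts trivially on its cohomology, hence on $\Delta$ itself. An automorphism
of order $5$ of a curve of genus $1$ is a translation. So the Jacobian
fibration, which also has Euler characteristic $12$, has a section of order
$5$. This excludes additive singular fibers, and therefore the $j$-invariant
$\Delta\rightarrow\P^1$ has degree $12$. But it factors through
$j:X_1(5)\rightarrow\P^1$, which has degree $12$ as well. Hence
$\Delta\cong X_1(5)$ has genus $0$, a contradiction.
\end{example}

\vspace{3mm}

\centerline{\bf Appendix: Proof of Lemma 3.2}

\vspace{4mm}

We use Richberg's smoothing of plurisubharmonic functions \cite{Ri}, in the
way Varouchas \cite{V} applied it to images of K\"{a}hler manifolds.

Set $V=\pi^{-1}(U/G)$ and $D=\pi^{-1}(S/G)$, and let $E\subset D$ be the union
of the curves contracted by $\pi$. Then $V$ is a complex surface and $D$ is a
compact curve in it. The form $\omega$ descends to a $J_Y$-compatible
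symplectic form $\omega'$ on $Y\setminus D$. It suffices to find a K\"{a}hler
form on $V$ which equals $\omega'$ outside a compact subset of $V$.

(1) {\it Local potentials.} Let $x\in S$. Choose holomorphic coordinates near
$x$ in which the stabilizer $G_x$ acts linearly, and a $G_x$-invariant
function $u$ with $\omega=i\partial\bar\partial u$. It defines a continuous
function on an open subset of $V$. This function is plurisubharmonic off $D$,
hence everywhere. The difference of two such functions is continuous and
pluriharmonic off $D$, hence pluriharmonic. So $\omega'$ extends to a closed
positive current $T$ on $V$ with continuous local potentials.

Let $h_1,\cdots,h_s$ generate the $G_x$-invariant polynomials. For small
$c>0$, the function $u-c\sum_j|h_j|^2$ is plurisubharmonic near $x$, and by
the same argument so is the function it defines in $V$. The $h_j$ embed
$\C^2/G_x$ in $\C^s$, so $\sum_j|h_j|^2$ is strictly plurisubharmonic at the
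smooth points of the quotient. Therefore the potentials of $T$ are strictly
plurisubharmonic on $V\setminus E$.

(2) {\it The exceptional curves.} The intersection matrix of $E$ is negative
definite, so there is a divisor $A$ supported on $E$ which has positive
product with every component of $E$. The bundle ${\mathcal O}(A)$ has a
metric of positive curvature on a neighborhood of $E$ (cf. \cite{Gr}). Patch
this metric with the flat one defined away from $E$ by the canonical
meromorphic section. The curvature gives a smooth closed real $(1,1)$-form
$\theta$, compactly supported in $V$ and positive near $E$.

For small $\epsilon>0$, the current $T'=T+\epsilon\theta$ has continuous,
strictly plurisubharmonic local potentials on all of $V$. Near $E$ this holds
because $T\geq 0$, and on the rest of the support of $\theta$ it holds by (1)
and compactness. Moreover, $T'$ is smooth off $D$ and equals $\omega'$ outside
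a compact set.

(3) {\it Smoothing.} Cover $D$ by finitely many coordinate balls $W$, each
with larger balls $W\Subset W'\Subset W''\subset V$. On the first $W''$ write
$T'=i\partial\bar\partial u$, and let $u_\tau$ be the mollification of $u$ at
scale $\tau$. On $\overline{W'}$, the forms $i\partial\bar\partial u_\tau$
have a positive lower bound independent of small $\tau$. Let $\chi$ be a
smooth function equal to $1$ on $W$ and to $-1$ near $\partial W'$. Choose
$\delta>0$ so that $u_\tau+\delta\chi$ is strictly plurisubharmonic on $W'$
for all small $\tau$, and then choose $\tau$ so that $|u_\tau-u|<\delta/2$
there. Replace $u$ on $W'$ by
$$
\widetilde{\max}\,(u,\;u_\tau+\delta\chi).
$$
Here $\widetilde{\max}$ is a regularized maximum: a smooth convex function,
nondecreasing in each variable, which commutes with adding a constant to both
variables and equals the maximum when they differ by at least $\delta/2$.

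The new potential is continuous and strictly plurisubharmonic, and equals $u$
near $\partial W'$. It is smooth on $W$, and also wherever $u$ was smooth.
Repeating this for each ball in turn, we arrive at a smooth K\"{a}hler form
on $V$ which equals $\omega'$ outside a compact subset. Lemma 3.2 follows.

\end{document}
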